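\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\cc}{\mathrm{c.c.}}
\begin{document}
\title{Uniqueness of the tetrahedron of flavors: \\
Three and only three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unified theory which accommodates three fermion families need not predict
three, since the count can change with the embedding of the standard model.
We consider all semi-simple gauge theories with an anomaly free,
asymptotically free and unreplicated fermion representation, in which a
symmetry relates all simple factors and all fermion multiplets. We prove
that exactly one of them makes three the only possible number of families:
Davidson's $SU(3)^6$ tetrahedron of flavors. The group $SU(3)$, the number
of factors and the fermion representation are all derived. We also find
every standard model embedding in the tetrahedron. There is one
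trinification phase, a one parameter line of quartification phases, and two
isolated phases with vector-like weak triplets or color octets. Each of
them leaves room for a horizontal symmetry acting on three families.
\end{abstract}

\maketitle

\section{Introduction}

The threefold repetition of quarks and leptons is the simplest part of the
flavor puzzle to state. Anomaly cancellation and grand unification organize
one family very well, but they accept any number of copies of it. Georgi
\cite{Georgi} therefore proposed to look for a unified theory in which no
representation is repeated, so that the number of families would be an
output of group theory.

There is a difficulty with this program. A gauge group and a fermion
representation do not by themselves determine the number of families. One
must also say how the standard model sits inside the group, and this choice
is made by the vacuum. The existing approaches stand as follows.

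\noindent(i) In 331 models \cite{331}, anomaly cancellation requires a
multiple of three families. These models have independent gauge couplings
and repeated representations.

\noindent(ii) Large simple groups can hold three families without
triplication \cite{Georgi,Fonseca,ANR}, but the count may depend on the
embedding. The $SU(20)$ spectrum $3\times\rep{190}+2\times\rep{210}^*$ of
Ref.~\cite{ANR} gives three families in one embedding and one in another.

\noindent(iii) A product of identical groups with a permutation symmetry
also has a single coupling \cite{PZF,tri}. The $SU(6)^3\rtimes Z_3$ model
\cite{PZF} even places three families in one irreducible multiplet. As we
shall see, this multiplet admits a one family embedding too.

\noindent(iv) The semi-simple extensions of the standard model have been
classified when the fermions are fixed in advance to be the three known
families, with right handed neutrinos \cite{AGT}. There the number three is
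an input.

We ask which unified theories give three families \emph{however} the
standard model is embedded. Within the class defined below, there is
exactly one.

\section{Allowed versus predicted families}

The idea that the number of families is the three of $SU(3)$ trinification
\cite{333} was pursued by Ma \cite{Ma5}, who supplemented quartification
\cite{BMW} with a family group. Davidson \cite{Davidson} gave it a
particularly economical form. He placed an $SU(3)$ on each edge of a
tetrahedron and a trifundamental fermion at each vertex,
\begin{equation}
 \psi=\begin{array}{|c|c|c|c||c|c|}
 \hline 3&3^*&1&1&1&3\\
 \hline 3^*&1&3&1&3^*&1\\
 \hline 1&3&1&3^*&3&1\\
 \hline 1&1&3^*&3&1&3^*\\ \hline
 \end{array}~,
 \label{tetra}
\end{equation}
and exhibited a bi-trinification phase and a quartification phase, both
with three families. He did not determine whether other phases exist,
possibly with other family numbers, or whether other theories would serve
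equally well. We settle both questions.

Let $G$ be any compact semi-simple gauge group, considered at the level of
its Lie algebra, and let $\psi$ be the representation of the left handed
fermions. We impose three conditions.

\noindent(a) \emph{Unification.} A group of automorphisms of $G$ preserves
$\psi$, and acts transitively both on the simple factors of $G$ and on the
irreducible components of $\psi$. Thus $G=K^m$ with $K$ simple and
$m\geq1$, there is one gauge coupling, and the fermions form one multiplet.

\noindent(b) \emph{No replication.} No irreducible component occurs twice.

\noindent(c) \emph{Consistency.} The gauge anomalies cancel, and the gauge
bosons and fermions are asymptotically free at one loop. That is, for each
factor,
\begin{equation}
 I(\psi)<11h~.
 \label{AF}
\end{equation}
Here $I$ is the Dynkin index, equal to $1$ for the fundamental of $SU(N)$,
and $h$ is the dual Coxeter number.

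An \emph{embedding} is any homomorphism of
$su(3)\oplus su(2)\oplus u(1)_Y$ into the Lie algebra of $G$. We write
direct sums as sums and tensor products as products, and allow formal
differences. Following the definition of chirality in Ref.~\cite{Fonseca},
an embedding has $n$ families if
\begin{equation}
 \chi\equiv\psi-\psi^*=n(F-F^*)~,\qquad n\neq0~,
 \label{chi}
\end{equation}
where $F$ is one standard family. All other fermions are then vector-like.
Embeddings with chiral exotics, or with no chiral fermions, are not viable
and are not counted. Conjugating an embedding reverses the sign of $n$, so
we take $n>0$. Our main result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $(G,\psi)$ satisfy (a), (b), (c) and
admit an embedding with three families. Then exactly one of the following
holds.}

\noindent\emph{1. It also admits an embedding with $n=1,2,4$ or $7$.}

\noindent\emph{2. It consists of $SU(3)$ factors on the edges and
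trifundamentals at the vertices of a simple cubic graph other than the
tetrahedron. Every embedding has $n$ divisible by three, and $n=6$ occurs.}

\noindent\emph{3. It is the tetrahedron, Eq.~(\ref{tetra}), and every
embedding has $n=3$.}
\medskip

We first treat the tetrahedron, and then eliminate its rivals. Besides
standard facts on Casimir invariants and tables of small representations
\cite{Slansky}, we need one result from the literature \cite{EKK,GN}:
\emph{no complex irreducible representation of $SU(N)$ is both anomaly free
and asymptotically free.}

\section{The family index}

Let $\rep{s}_y$ be the colorless representation with weak dimension $s$ and
hypercharge $y$. An integer stands for that many neutral singlets. The
building blocks of trinification are
\begin{equation}
 C=(\rep3,\rep1)_0~,\qquad L=\rep2_{-1/6}+\rep1_{1/3}~,\qquad
 R=\rep1_{-2/3}+2\cdot\rep1_{1/3}~.
\end{equation}
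Those of the Pati--Salam model \cite{PS} are
\begin{equation}
 \Omega=(\rep3,\rep1)_{1/6}+\rep1_{-1/2}~,\qquad D_L=\rep2_0~,\qquad
 D_R=\rep1_{1/2}+\rep1_{-1/2}~.
\end{equation}
They describe one family in two ways,
\begin{equation}
 F-F^*=CL^*+LR^*+RC^*-\cc=(\Omega-\Omega^*)(D_L-D_R)~,
 \label{family}
\end{equation}
where $\cc$ is the conjugate of the entire preceding expression. An
embedding into a factor $SU(N)$ is specified by an $N$ dimensional
representation $W$ with traceless hypercharge. For $N=3$ the choices are
\begin{equation}
 C~,\quad C^*~,\quad \rep3_0~,\quad \rep2_y+\rep1_{-2y}~,\quad
 \rep1_{y_1}+\rep1_{y_2}+\rep1_{y_3}\ \ (y_1+y_2+y_3=0)~.
 \label{list}
\end{equation}
We call the representation $3$, made of three singlets, neutral.

Let $d$ denote dimension, and $A$ the cubic anomaly, with $A=1$ for the
fundamental. For a representation $U$ with irreducible pieces $(r,s)_y$,
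define the integers
\begin{equation}
 a(U)=\sum A(r)d(s)~,\qquad w(U)=\sum d(r)I(s)~,\qquad
 \nu(U)=\sum A(r)I(s)~.
\end{equation}
Both $a$ and $\nu$ are odd under conjugation, and $w$ is even. Only the
quark doublet contributes to $\nu(F)=1$, so Eq.~(\ref{chi}) implies
\begin{equation}
 n=\nu(\psi)~.
\end{equation}
The usual product rules for $A$ and $I$ give
$a(UV)=a(U)d(V)+d(U)a(V)$, the same rule for $w$, and
\begin{equation}
 \nu(UV)=\nu(U)d(V)+d(U)\nu(V)+a(U)w(V)+w(U)a(V)~.
 \label{nu}
\end{equation}
Apply these rules to a product of three $N$ dimensional representations.
For the first two factors, $d$, $a$ and $w$ are multiples of $N$, and the
third factor has dimension $N$. Every term in Eq.~(\ref{nu}) is then a
multiple of $N$. Hence:

\noindent\emph{If all fermions are trifundamentals of $SU(N)$ factors, then
$N$ divides $n$ in every embedding.}

\section{Tetrahedron phases}

Number the vertices $1,\dots,4$. An embedding assigns to each directed edge
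a representation $W_{ij}=W_{ji}^*$ from the list (\ref{list}), and vertex
$i$ carries $\prod_{j\neq i}W_{ij}$. The choice of arrows on the edges is
immaterial, since reversing one is the outer automorphism of its $SU(3)$.
Every permutation of the vertices therefore gives an automorphism of $G$
preserving $\psi$. This $S_4$ is transitive on vertices and on edges. Each
factor sees nine triplets and nine anti-triplets, and $18<33$. So the
tetrahedron satisfies (a), (b) and (c).

Write $(X_1,\dots,X_\ell)$ for the embedding which puts these
representations on the successive edges of a cycle and leaves all other
edges neutral. Up to neutral singlets it gives
\begin{equation}
 \psi=3\,(X_1X_2^*+X_2X_3^*+\dots+X_\ell X_1^*)~.
 \label{cycle}
\end{equation}
Define also $M_t=\rep1_{1/3}+\rep1_{-1/6+t}+\rep1_{-1/6-t}$ for $t\geq0$,
and note that $M_{1/2}=R$.

\noindent\emph{Up to gauge transformations, $S_4$ and overall conjugation,
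the embeddings of the tetrahedron which satisfy Eq.~(\ref{chi}) are
precisely}
\begin{equation}
 \begin{array}{|c||c|c|c|}
 \hline \text{cycle}&~n~&(k_C,k_L,k_Y)&\sin^2\theta_W\\ \hline\hline
 (C,L,R)&3&(1,1,5/3)&3/8\\ \hline
 (C,L,M_t,R)&3&(1,1,2+4t^2)&1/(3+4t^2)\\ \hline
 (C,L,L,R)&3&(1,2,2)&1/2\\ \hline
 (C,C,L,R)&3&(2,1,5/3)&3/8\\ \hline
 \end{array}
 \label{phases}
\end{equation}
The levels $k$ are the sums over edges of $2\,\mathrm{Tr}\,T^2$, for $T$
the corresponding generator, and $\sin^2\theta_W=k_L/(k_L+k_Y)$ is the value
at the symmetry limit. We derive the list in three steps.

\emph{Color.} A vertex with one colored edge contains no color singlets,
and a vertex with three contains no weak doublets. At a vertex with two,
the color content is $\rep8+\rep1$, $\rep6+\rep3^*$ or $\rep6^*+\rep3$. The
net number of lepton doublets from such vertices equals the net number of
octet doublets with the same hypercharge, which must vanish. In the same
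way, their net number of quark doublets equals that of anti-sextet
doublets, and vanishes. So some vertex has no colored edge, and some vertex
has exactly one. This leaves a single colored edge or two adjacent ones.

\emph{Quarks.} In both cases the color triplet part of Eq.~(\ref{chi}) will
take the form
\begin{equation}
 X_1X_2-X_3X_4=n(L^*-R^*)=n(\rep2_{1/6}-\rep1_{2/3}-\rep1_{-1/3})~,
 \label{quarks}
\end{equation}
with colorless $X_i$ from the list (\ref{list}). Since $n$ is a positive
multiple of three, $X_1X_2$ contains at least three copies of
$\rep2_{1/6}$. The only product with that many doublets is
$\rep2_y+\rep1_{-2y}$ times three singlets, and it has exactly three. They
have equal hypercharges only if the singlets are neutral. Thus $n=3$ and
$X_1X_2=3L^*$, whence $X_3X_4=3R^*$. Both $X_3$ and $X_4$ then consist of
singlets. If neither were neutral, their product would contain at least
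three different hypercharges, whereas $R^*$ has two. Therefore
\begin{equation}
 n=3~,\qquad \{X_1,X_2\}=\{L^*,3\}~,\qquad \{X_3,X_4\}=\{R^*,3\}~.
 \label{qsol}
\end{equation}

\emph{Leptons.} Put $P=LR^*$. The colorless part of $\chi$ must equal
$3(P-P^*)$. Products of nonzero characters are nonzero, so we may cancel
common factors.

Suppose first that edges $12$ and $23$ are colored. Sextets at vertex $2$
would have no partners, so this vertex carries $(\rep8+\rep1)W_{24}$, and
$W_{24}$ must be self-conjugate. Exchanging $1$ and $3$ if necessary,
$W_{12}=W_{23}=C$. The left side of Eq.~(\ref{quarks}) is
$W_{13}W_{14}-W_{13}W_{43}$. By Eq.~(\ref{qsol}), $W_{13}$ is neutral,
$W_{14}=L^*$ and $W_{43}=R^*$. Vertex $4$ contributes $(P-P^*)W_{24}$, so
$W_{24}$ is neutral. This is the phase $(C,C,L,R)$.

Now let $W_{12}=C$ be the only colored edge. The left side of
Eq.~(\ref{quarks}) is $W_{13}W_{14}-W_{32}W_{42}$. Exchanging $3$ and $4$ if
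necessary, $W_{13}=L^*$ and $W_{14}$ is neutral. There are two places for
$R^*$.

If $W_{32}=R^*$, put $M=W_{34}$. Vertices $3$ and $4$ carry $PM+9M^*$, and
the lepton condition says that $(P-9)(M-3)$ is self-conjugate. Let $x^y$ be
the character of $\rep1_y$ and $\delta$ that of $\rep2_0$, so that
conjugation is $x\to1/x$. Then
\begin{equation}
 P-9=u\delta+v~,\qquad u=x^{1/2}+2x^{-1/2}~,\qquad v=x-7~.
\end{equation}
If $M$ contains a doublet or triplet, the highest power of $\delta$ in the
product has coefficient $u$ times a monomial, which is not self-conjugate.
If $M$ consists of singlets and is not neutral, both $u(M-3)$ and $v(M-3)$
must be self-conjugate, which forces $uv^*=u^*v$. This is false, as $uv^*$
contains $x^{-3/2}$ but not $x^{3/2}$. So $M$ is neutral, and we have the
phase $(C,L,R)$.

If $W_{42}=R^*$, put $M=W_{43}$. Vertices $3$ and $4$ carry $3(LM^*+MR^*)$,
and the lepton condition says that $(L-R)(M^*-L^*)$ is self-conjugate. Now
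\begin{equation}
 L-R=\rep1_{-1/6}(D_L-D_R)~,\qquad
 \rep1_{-1/6}L^*=\rep2_0+\rep1_{-1/2}~.
\end{equation}
The condition is thus that $\rep1_{-1/6}M^*-\rep1_{-1/2}$ be self-conjugate.
This holds exactly when $\rep1_{-1/6}M^*$ is the sum of $\rep1_{-1/2}$ and
either $\rep2_0$ or $\rep1_t+\rep1_{-t}$, that is, when $M=L$ or $M=M_t$.
In each case the conditions we solved were also sufficient, so the list
(\ref{phases}) is established.

Davidson's two phases are $(C,L,R)$ and the point $t=1/2$. The point $t=0$
has the leptonic color charges of Refs.~\cite{FL,BMW}. Along the line, the
extra leptons have integer charges exactly when $t-1/2$ is an integer. The
last two phases embed weak isospin or color diagonally, a device familiar
from chiral color \cite{chiral} and from Ma's hexagonal chain \cite{Ma6}.
They contain three neutral-hypercharge weak triplets or three color octets,
respectively. In every phase, the edges off the cycle commute with the
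standard model and act on the families as triplets or anti-triplets. The
vertical/horizontal split postulated in Ref.~\cite{Davidson} is therefore
forced by chirality.

\section{A short list of rivals}

Consider any theory satisfying (a), (b), (c), with $\psi\neq\psi^*$. No
component of $\psi$ can have its conjugate in $\psi$, since by (a) all of
them would. In particular, no component is self-conjugate.

The index $\nu(\psi)$ is proportional to
$\mathrm{Tr}_\psi(\lambda_8^3T_3^2)$, where $\lambda_8$ is the diagonal
color generator and $T_3$ the weak one. It is therefore determined by a
fifth order invariant of $G$. For $n\neq0$, the group $K$ must have a
Casimir invariant of order three or five. So $K$ is $SU(N\geq3)$, $SO(10)$
or $E_6$, and its only outer automorphism is conjugation.

By (a), every component is a product $\rho_1\cdots\rho_k$ of nontrivial
representations of $k$ distinct factors, with the same $\rho_i$ up to order
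and conjugation. Call each $\rho_i$ a slot, and its class up to conjugation
its type. Every factor fills each type of slot the same number of times, at
least once. Filling slot $i$ costs $I(\rho_i)\prod_{j\neq i}d(\rho_j)$ in
Eq.~(\ref{AF}). For $k=1$, each factor carries a single complex irreducible
representation.

\emph{$E_6$ and $SO(10)$.} For $E_6$ the bound is $132$. A complex slot
with a partner costs at least $6\cdot27$, so $k=1$, and only the
$\rep{27}$ fits. Its usual embedding in one factor gives $n=1$.

For $SO(10)$ the bound is $88$. If $k\geq2$, it leaves only the types
$(\rep{16},\rep{10})$ and $(\rep{16},\rep{16})$. The dimensions are even,
and $a=0$ because there is no cubic invariant, so Eq.~(\ref{nu}) makes $n$
even. If $k=1$, the candidates are $\rep{16}$, $\rep{126}$ and $\rep{144}$.
The first gives $n=1$. For the others we use
$\rep{16}\cdot\rep{16}=\rep{10}+\rep{120}+\rep{126}$ and
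$\rep{10}\cdot\rep{16}=\rep{16}^*+\rep{144}$, which give
\begin{equation}
 \nu(\rep{126})=32\,\nu(\rep{16})~,\qquad
 \nu(\rep{144})=11\,\nu(\rep{16})~.
\end{equation}
Neither allows $n=3$.

\emph{$SU(N)$.} The case $k=1$ is excluded by the result quoted above. For
$k\geq2$, recall that a nontrivial, non-fundamental irreducible
representation has $I\geq N-2$ and $d\geq N(N-1)/2$. For $N=3$ it has
$I\geq5$, $d\geq6$. For $N=4$ it has $I\geq6$, $d\geq10$, unless it is the
real $\rep6$, with $I=2$. Apart from this $\rep6$, we always have $I\geq3$
and $d\geq2N$.

Let $k\geq3$. A non-fundamental slot costs at least $45$ for $N=3$, and at
least $3N^2$ otherwise, which is too much. The exceptional $\rep6$ costs at
least $32$, and the complex slot which must accompany it at least $24$,
exceeding $44$. So all slots are fundamental. Anomaly cancellation makes
each factor fill an even number of them, each costing $N^{k-1}$. By
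Eq.~(\ref{AF}), this number is two, $k=3$ and $N\leq5$. Since $N$ divides
$n$, three families require $N=3$.

Let $k=2$, with both slots non-fundamental. If they have the same type,
that type is complex. Each factor must fill it at least twice, or it would
be anomaly free and asymptotically free by itself. Whether the types are
equal or not, the total cost is then at least $12N$, or at least $56$ if
the $\rep6$ of $SU(4)$ is involved. This violates Eq.~(\ref{AF}).

Next take one fundamental slot and one non-fundamental slot $\rho$, each
filled $p$ times by every factor. Equation (\ref{AF}) reads
$p\,[I(\rho)+d(\rho)/N]<11$. This gives $N\leq8$ and the candidates
\begin{equation}
 \begin{array}{|c||c|c|c|c|c|c|c|c|c|c|}
 \hline N&3&3&4&4&5&5&6&6&7&8\\ \hline
 d(\rho)&6&8&6&10&10&15&15&20&21&28\\ \hline
 I(\rho)&5&6&2&6&3&7&4&6&5&6\\ \hline
 |A(\rho)|&7&0&0&8&1&9&2&0&3&4\\ \hline
 \end{array}
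\end{equation}
For $p=1$, anomaly cancellation demands $d=N|A|$, which selects the
$\rep{21}$ of $SU(7)$. (The same coincidence appears for a single $SU(7)$
in Ref.~\cite{GN}.) For $p\geq2$, only the $\rep6$ of $SU(4)$ and the
$\rep{10}$ of $SU(5)$ fit. We take the three cases in turn.

For $SU(7)$, embed the usual $SU(5)$ in one factor and leave the rest
neutral. Up to conjugation, this factor sees
$7\times\rep{21}+21\times\rep7^*$, which has the chirality of
$7\,(\rep{10}+\rep5^*)$. So $n=7$ occurs.

For $SU(4)$, each component is $U\,\Lambda^2V$ with $d(U)=d(V)=4$. The
factor $\Lambda^2V$ is self-conjugate, has dimension six, and has
$w(\Lambda^2V)=2w(V)$. By Eq.~(\ref{nu}), $n$ is even.

For $SU(5)$ we have $p=2$, and the anomaly $\pm10\pm10\pm5\pm5$ vanishes
only if each factor appears once each as $\rep5$, $\rep5^*$, $\rep{10}$ and
$\rep{10}^*$. Let the partners of factor $0$ in these four components be
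$i,i',j,j'$. Then $j\neq j'$, for otherwise the last two components would
be conjugate. Take $W_0=\Omega+1$, $W_j=D_L+3$, and $D_R+3$ for every other
factor. Since $\Lambda^2\Omega$ is self-conjugate and
$\Lambda^2(D_{L,R}+3)=3D_{L,R}+4$,
\begin{equation}
 \chi=(\Omega-\Omega^*)(\Lambda^2W_i-\Lambda^2W_{i'}+W_j-W_{j'})
 =(1+3\delta_{ij}-3\delta_{i'j})(F-F^*)~.
\end{equation}
So $n=1$, $2$ or $4$ occurs.

Two classes remain: bifundamentals of $SU(N)$, and trifundamentals of
$SU(3)$.

\section{Bifundamental elimination}

\noindent\emph{A bifundamental theory either admits $n=1$, or admits only
even $n$.}

To prove this, view the factors as nodes and the components as links. Three
links on one pair of nodes would include a conjugate pair. Two links on one
pair must have the form $U(V+V^*)$, for which $\nu$ is even. By (a), if one
pair is doubly linked then all linked pairs are, and $n$ is even. We may
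thus assume that the links form a simple regular graph.

Set $B_{ij}=+1$ or $-1$ according as node $i$ enters the link $ij$ as a
fundamental or an anti-fundamental, and $B_{ij}=0$ if there is no link. With
$X_\pm=X\pm X^*$, anomaly cancellation and the chiral content read
\begin{equation}
 \sum_jB_{ij}=0~,\qquad
 \chi=\frac12\sum_{i,j}B_{ij}\,(W_i)_-(W_j)_+~.
 \label{quiver}
\end{equation}
For $N\geq4$, choose a link with $B_{01}=1$. Put $\Omega$ on node $0$, $D_L$
on node $1$ and $D_R$ on every other node, padding with neutral singlets.
Only $i=0$ contributes, and $\chi=(\Omega-\Omega^*)(D_L-D_R)$. Hence $n=1$.
This covers the $SU(6)^3$ model of Ref.~\cite{PZF}.

For $N=3$, choose a link $01$. Put $C$ or $C^*$ on node $0$, $R$ or $R^*$ on
node $1$, and $L$ or $L^*$ on all others. Let $\epsilon_i=-1$ if the
conjugate is chosen at node $i$, and $+1$ otherwise. Equation
(\ref{quiver}) becomes
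\begin{equation}
 2\chi=\epsilon_0B_{01}C_-(R_+-L_+)+\epsilon_1B_{10}R_-(C_+-L_+)
 +L_-\left[\alpha(C_+-L_+)+\beta(R_+-L_+)\right]~,
\end{equation}
where $(\alpha,\beta)=\sum_{i\neq0,1}\epsilon_i(B_{i0},B_{i1})$. On the
other hand, Eq.~(\ref{family}) gives
\begin{equation}
 2(F-F^*)=C_-(L_+-R_+)+R_-(C_+-L_+)+L_-(R_+-C_+)~.
\end{equation}
With $\epsilon_0=-B_{01}$ and $\epsilon_1=B_{10}$, we get $n=1$ provided the
other signs can be chosen so that $(\alpha,\beta)=(-1,1)$.

Among the vectors $(B_{i0},B_{i1})$, let $e$ be of the form $\pm(1,-1)$ and
$f$ of the form $\pm(1,1)$. By regularity, the forms $\pm(1,0)$ and
$\pm(0,1)$ occur equally often, say $s$ times each. Every node has even
degree, so $e+f+s$ is odd. Unwanted vectors of the same form can be
cancelled in pairs, and we may use
\begin{equation}
 \begin{array}{|c|c|c||c|}
 \hline s&e&f&\text{sum giving }(-1,1)\\ \hline\hline
 \text{odd}&\text{even}&\text{even}&(-1,0)+(0,1)\\ \hline
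 \text{odd}&\text{odd}&\text{odd}&(-1,1)+(1,1)+(-1,0)+(0,-1)\\ \hline
 \text{even}&\text{odd}&\text{even}&(-1,1)\\ \hline
 \text{even},\ \geq2&\text{even}&\text{odd}&(-1,-1)+(0,1)+(0,1)\\ \hline
 \end{array}
\end{equation}
Thus $n=1$ occurs unless every link has $s=0$ and $e$ even.

In that exceptional case, each connected piece of the graph is complete.
Within a piece, put $\sigma_j=\prod_{i\neq j}B_{ij}$. Since $e$ is even,
$\sigma_i\sigma_j=B_{ij}B_{ji}$, that is, $\sigma_iB_{ij}=\sigma_jB_{ji}$.
Conjugating the factors with $\sigma_i=-1$ therefore makes $B$ symmetric.
Then, with $\hat X=X-3$,
\begin{equation}
 \chi=\sum_{i<j}B_{ij}W_iW_j-\cc=\sum_{i<j}B_{ij}\hat W_i\hat W_j-\cc~,
\end{equation}
the linear terms dropping out by anomaly cancellation. If each node has $q$
links of either sign, the positive links in a piece form a $q$-regular
graph on $2q+1$ nodes. So $q$ is even, and $q\geq2$.

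Suppose there are at least two pieces. In one, put $C,L^*,R^*$ on nodes
$0,1,2$ with $B_{01}=1$, $B_{02}=-1$. In another, put $R^*,L^*,L$ on nodes
$0',1',2'$ with $B_{0'1'}=-B_{12}$, $B_{0'2'}=1$. Leave all other nodes
neutral. The two terms $\hat L^*\hat R^*$ cancel and $\hat L^*\hat L$ is
self-conjugate. What remains is
$\hat C\hat L^*-\hat C\hat R^*+\hat L\hat R^*-\cc=F-F^*$, so $n=1$.

Finally, suppose there is one piece, and assume that some embedding has odd
$n$. Work with multiplicities modulo two. For $V=\sum_{i<j}W_iW_j$ we have
\begin{equation}
 V+V^*\equiv F+F^*~.
 \label{mod2}
\end{equation}
Let $c$ nodes carry $C$, let $c'$ nodes carry $C^*$, and let $U$ be the sum
of the remaining $W_i$. The terms $C^2$ and $C^{*2}$ occur in $V+V^*$ with
coefficient $\binom c2+\binom{c'}2$, which must be even because $F$ has no
sextets. The color triplets in Eq.~(\ref{mod2}) then give
\begin{equation}
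 cU+c'U^*\equiv\rep2_{1/6}+\rep1_{2/3}+\rep1_{-1/3}~.
\end{equation}
The right side is not self-conjugate, so $c+c'$ is odd. Conjugating all
$W_i$ if necessary, $U$ itself is congruent to the right side. Split
$U=U_{1/2}+U_0$ into half-integer and integer isospin. A node
$\rep2_y+\rep1_{-2y}$ contributes the term
$\rep2_y\rep1_{-2y}=\rep2_y^*$ to $U_{1/2}U_0$, and such same-node terms are
absent from $V$. So the colorless half-integer isospin part of $V$ is
\begin{equation}
 U_{1/2}U_0-U_{1/2}^*\equiv
 \rep2_{1/6}(\rep1_{2/3}+\rep1_{-1/3})-\rep2_{-1/6}=\rep2_{5/6}~.
\end{equation}
There is no such doublet in $F+F^*$. This contradiction shows that $n$ is
even, and completes the bifundamental case.

\section{Cubic graph elimination}

We are left with trifundamentals of $SU(3)$, each factor appearing once as
a triplet and once as an anti-triplet. Taking the components as vertices
and the factors as edges gives a cubic graph without loops. By (a), all
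edges have the same multiplicity, which must divide three. A triple edge
would join conjugate components, so the graph is simple. We already know
that three divides $n$.

Equation (\ref{cycle}) holds for any cycle in such a graph. Since $LL^*$ is
self-conjugate, any cycle labelled $(C,L,\dots,L,R)$ gives three families.
Two vertex-disjoint cycles so labelled give six. So does one cycle of
length at least six, labelled $(C,L,R,C,L,\dots,L,R)$. It remains to note a
special case of the theory of graphs without disjoint cycles \cite{graphs}:

\noindent\emph{Every simple cubic graph other than the tetrahedron has two
disjoint cycles, or a cycle of length at least six.}

Indeed, let there be $v$ vertices, and let a shortest cycle have length
$g\leq5$. It has no chords, so deleting its vertices leaves $v-g$ vertices
and $3v/2-2g$ edges. If $v\geq2g$, the remainder has at least as many edges
as vertices and contains a second cycle. Suppose then that $v<2g$. For
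$g=5$ this is impossible, as a vertex has three neighbors and six distinct
second neighbors. For $g=4$ it forces $v=6$. The only triangle-free cubic
graph on six vertices is $K_{3,3}$, which contains a hexagon. For $g=3$ it
forces $v=4$, the tetrahedron.

Every other cubic graph therefore admits $n=6$, whereas by
Eq.~(\ref{phases}) the tetrahedron admits only $n=3$. Each non-cubic theory
was shown either to forbid $n=3$ or to admit one of $n=1,2,4,7$. This
proves the theorem.

\section{Epilogue}

The tetrahedron was built on the hypothesis that the threes of flavor and
of trinification have a common origin. We have shown that this hypothesis
follows from a requirement which mentions no particular group: a unified,
unreplicated and consistent fermion multiplet should allow three families
and no other number. The same requirement fixes the six gauge factors, the
$108$ Weyl fermions and the horizontal structure of every phase.

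These are statements about gauge bosons and fermions. We have not
constructed a scalar potential, chosen among the phases (\ref{phases}), or
derived a mass matrix. Condition (c) is necessary for an asymptotically
free completion, but it is not sufficient. The one loop coefficient
$(11h-I)/3$ of the tetrahedron equals $5$. The Yukawa scalar of
Ref.~\cite{Davidson} lowers it to $1/2$ for four of the factors, and the
full $S_4$ orbit of that scalar would lower it to $-4$ for all six. The
Higgs sector thus remains an open problem. Whichever scalars are chosen,
any Higgs vacuum that leaves the standard model with chiral families and no
chiral exotics has exactly three of them.

\end{document}
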